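\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tH}{\tilde{H}}

\begin{document}
\title{Two-regular subgraphs and generalized $4$-cycles for every $n\ge 2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be larger than an absolute constant. We prove that for every $n\ge 2k$, an $n$-vertex $k$-uniform hypergraph with no generalized $4$-cycle has at most $\binom{n-1}{k-1}+\lfloor\frac{n-1}{k}\rfloor$ edges, and we find all extremal hypergraphs. The range of $n$ is best possible. The bound was known for $n$ sufficiently large in terms of $k$, by Han and Kim when $k$ is odd and all $2$-regular subgraphs are forbidden, and by Huang, Ma and Yang in general. As a consequence, both extremal problems are now solved for all but finitely many pairs $(n,k)$ with $k\ge 4$ and $n\ge 2k$.
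\end{abstract}
\maketitle

\section{Introduction}

Exact Tur\'an-type theorems for $k$-uniform hypergraphs are usually proved with $k$ fixed and the number of vertices $n$ very large. It is much less common to know the answer for every $n$ at which the forbidden configuration can occur, as one does in the Erd\H{o}s--Ko--Rado theorem. This paper gives such an answer for two related problems.

A \emph{generalized $4$-cycle} consists of two different pairs of disjoint edges with the same union. Let $f_k(n)$ be the largest number of edges in an $n$-vertex $k$-uniform hypergraph that contains none. The problem of finding $f_k(n)$ goes back to Erd\H{o}s~\cite{E}. F\"uredi~\cite{F} proved that
\[
\binom{n-1}{k-1}+\left\lfloor\frac{n-1}{k}\right\rfloor\le f_k(n)<\frac72\binom{n}{k-1}
\]
for $k\ge3$ and $n\ge 2k$, and he conjectured that the lower bound is exact when $k\ge 4$ and $n$ is large. In \cite[Conjecture~1.1]{HK} the conjecture is stated without the assumption that $n$ is large. The constant $7/2$ was lowered by Mubayi and Verstra\"ete~\cite{MV04} and by Pikhurko and Verstra\"ete~\cite{PV}.

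Two constructions attain the lower bound. The \emph{full $k$-star} with center $v$ is the family of all $k$-sets containing $v$.
\begin{itemize}
\item[(a)] Take the full $k$-star with center $v$ and add $\lfloor (n-1)/k\rfloor$ pairwise disjoint edges avoiding $v$.
\item[(b)] If $k$ divides $n$, the matching in (a) leaves a set $R$ of $k-1$ vertices other than $v$ uncovered. Replace the edge $R\cup\{v\}$ by $R\cup\{u\}$, where $u$ is a vertex covered by the matching.
\end{itemize}

A generalized $4$-cycle is \emph{$2$-regular}: each of its vertices lies in exactly two of its edges. The first exact results were obtained under the stronger hypothesis that there is no $2$-regular subgraph at all. They are due to Mubayi and Verstra\"ete for even $k$ and to Han and Kim for odd $k$.

\begin{theorem}[\cite{MV09,HK}]\label{thm:HK}
For each $k\ge 3$ there is $n_k$ such that, if $n\ge n_k$, every $n$-vertex $k$-uniform hypergraph $H$ without $2$-regular subgraphs satisfies
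\begin{equation}\label{eq:tworeg}
|H|\le\begin{cases}\binom{n-1}{k-1}&\text{if $k$ is even,}\\[3pt]
\binom{n-1}{k-1}+\left\lfloor\frac{n-1}{k}\right\rfloor&\text{if $k$ is odd.}\end{cases}
\end{equation}
The only extremal hypergraph is the full $k$-star for even $k$, and construction {\rm(a)} for odd $k$.
\end{theorem}

Recently Huang, Ma and Yang proved F\"uredi's conjecture for large $n$. For $k=3$, where the answer is different, Zhang~\cite{Z} showed that $f_3(n)\le\binom n2$.

\begin{theorem}[\cite{HMY}]\label{thm:HMY}
For each fixed $k\ge4$ and all sufficiently large $n$, we have $f_k(n)=\binom{n-1}{k-1}+\lfloor\frac{n-1}{k}\rfloor$, and the extremal hypergraphs are {\rm(a)} and {\rm(b)}.
\end{theorem}

Both theorems require $n$ to be large in terms of $k$. Our main result removes this requirement.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that the following holds for all $k\ge k_0$ and all $n\ge 2k$. Every $n$-vertex $k$-uniform hypergraph $H$ with no generalized $4$-cycle satisfies
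\[
|H|\le\binom{n-1}{k-1}+\left\lfloor\frac{n-1}{k}\right\rfloor .
\]
For $n>2k$, the hypergraphs attaining this bound are exactly {\rm(a)} and {\rm(b)}.
\end{theorem}

For $n=2k$, the extremal hypergraphs consist of both sets from one complementary pair and one set from every other complementary pair. Theorems~\ref{thm:HMY} and~\ref{thm:main} together determine $f_k(n)$ for all but finitely many pairs $(n,k)$ with $k\ge 4$. We also obtain the following strengthening of Theorem~\ref{thm:HK}.

\begin{theorem}\label{thm:tworeg}
There is an absolute constant $n_0$ such that, whenever $n\ge n_0$ and $3\le k\le n/2$, the right-hand side of \eqref{eq:tworeg} is the maximum size of an $n$-vertex $k$-uniform hypergraph without $2$-regular subgraphs. For $k<n/2$, the only extremal hypergraphs are those of Theorem~\ref{thm:HK}.
\end{theorem}

The complete $k$-uniform hypergraph on $2k-1$ vertices has no generalized $4$-cycle, and for odd $k$ it has no $2$-regular subgraph. So the condition $n\ge2k$ is best possible in Theorem~\ref{thm:main}, and also in Theorem~\ref{thm:tworeg} for odd $k$. For even $k$, the remaining nontrivial range is $3k/2\le n<2k$, and there \eqref{eq:tworeg} follows from a theorem of Filmus, Golubev and Lifshitz~\cite{FGL}.

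Like the proofs in \cite{MV09,HK,HMY}, ours first shows that $H$ is close to a star and then compares the edges outside the star with the edges missing from it. The earlier arguments treat $k$ as a constant in both steps, so we need different ones. When $n$ is at most polynomial in $k$, we use the fact that $H$ has very few disjoint pairs. For larger $n$, both steps rest on an inequality for $3$-partite triple systems (Lemma~\ref{lem:three}). The only external result used for Theorem~\ref{thm:main} is a removal lemma of Das and Tran.

\section{Preliminaries}

We identify a hypergraph with its edge set. For a set $S$ of vertices, let $N_H(S):=\{e\setminus S: S\subseteq e\in H\}$ and $d_H(S):=|N_H(S)|$. A hypergraph is \emph{linear} if any two edges share at most one vertex. The \emph{density} of a family of $j$-subsets of a set $W$ is its size divided by $\binom{|W|}{j}$. Unless stated otherwise, $k$ exceeds a sufficiently large absolute constant $k_0$.

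A uniformly random $j$-subset of a $w$-set meets a given $i$-subset with probability at most $ij/w$. This has two consequences which we use often.
\begin{itemize}
\item[(F1)] $\binom{w-i}{j}\ge(1-ij/w)\binom wj$.
\item[(F2)] Let $i,j\le k$ and $w\ge 2k^2$. Let $\mathcal A$ and $\mathcal B$ be families of $i$-subsets and $j$-subsets of a $w$-set, with densities $\alpha$ and $\beta$. Then a uniformly random pair of \emph{disjoint} sets of these sizes belongs to $\mathcal A\times\mathcal B$ with probability at most $2\alpha\beta$.
\end{itemize}

The next statement is the case $\ell=1$, $\alpha=0$ of \cite[Theorem~1.2]{DT}.

\begin{theorem}[\cite{DT}]\label{thm:DT}
There is an absolute constant $C>1$ with the following property. Let $n>2k$ and $0\le\beta\le\frac{n-2k}{(20C)^2n}$. Suppose that an $n$-vertex $k$-uniform hypergraph $F$ has exactly $\binom{n-1}{k-1}$ edges and at most $\beta\binom{n-1}{k-1}\binom{n-k-1}{k-1}$ pairs of disjoint edges. Then some full $k$-star $S$ satisfies
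\[
|F\triangle S|\le 2C\beta\,\frac{n}{n-2k}\binom{n-1}{k-1}.
\]
\end{theorem}

The following lemma takes the place of the deletion lemmas in \cite{F,PV,HMY}. Its proof weights edges by reciprocals of sizes of common links; weights of this kind also appear in Zhang's work~\cite{Z}. In a $3$-partite $3$-uniform hypergraph $T\subseteq X\times Y\times Z$, we call an edge $xyz$ \emph{repeated} if $xy'z\in T$ for some $y'\ne y$.

\begin{lemma}\label{lem:three}
If $T\subseteq X\times Y\times Z$ has no generalized $4$-cycle, then it has at most $|Y|^2+2|Y|(|X|+|Z|)$ repeated edges. In particular,
\[
|T|\le |X||Z|+|Y|^2+2|Y|(|X|+|Z|).
\]
\end{lemma}

\begin{proof}
For distinct $u,u'$ in the same part, let $L(u,u'):=N_T(\{u\})\cap N_T(\{u'\})$. This bipartite graph has no two disjoint edges, so it is a star or empty. For $e=xyz\in T$, let
\[
\Gamma_e:=\{(x',y'): x'\ne x,\ y'\ne y\text{ and } x'yz,\ xy'z,\ x'y'z\in T\},
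\]
and let $A_e\subseteq X$ and $B_e\subseteq Y$ be the two projections of $\Gamma_e$. We first bound the size of $T_1:=\{e\in T:\Gamma_e\neq\emptyset\}$.

Let $e=xyz\in T_1$ and $x'\in A_e$. The star $L(x,x')$ contains $yz$ and another edge through $z$, so all its edges contain $z$. If $y''z$ is one of them and $y''\ne y$, then $(x',y'')\in\Gamma_e$. Hence $|L(x,x')|\le |B_e|+1\le 2|B_e|$. In the same way, $|L(y,y')|\le2|A_e|$ for $y'\in B_e$. Therefore
\[
\alpha(e):=\sum_{x'\in A_e}\frac1{|L(x,x')|}\ge\frac{|A_e|}{2|B_e|}
\quad\text{and}\quad
\beta(e):=\sum_{y'\in B_e}\frac1{|L(y,y')|}\ge\frac{|B_e|}{2|A_e|},
\]
and so $\alpha(e)\beta(e)\ge1/4$. An ordered pair $(x,x')$ contributes to $\alpha(xyz)$ only if $yz\in L(x,x')$. Thus $\sum_{e\in T_1}\alpha(e)\le|X|^2$, and likewise $\sum_{e\in T_1}\beta(e)\le|Y|^2$. By the Cauchy--Schwarz inequality,
\[
|T_1|\le 2\sum_{e\in T_1}\sqrt{\alpha(e)\beta(e)}\le 2|X||Y|.
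\]

Now let $e=xyz$ be repeated, and choose $y'\ne y$ with $xz\in L(y,y')$. If $xz$ is the only edge of $L(y,y')$, then $(y,y')$ determines $e$; this accounts for at most $|Y|^2$ edges. Otherwise $L(y,y')$ has a second edge, of the form $x'z$ or $xz'$. In the former case $e\in T_1$. The latter case accounts for at most $2|Y||Z|$ edges, by the same argument with $X$ and $Z$ exchanged. Finally, at most $|X||Z|$ edges are not repeated.
\end{proof}

We apply Lemma~\ref{lem:three} by treating disjoint sets of vertices as single vertices, as in \cite{PV,HMY}. Suppose that a collection of pairwise disjoint nonempty vertex sets of a hypergraph $G$ is split into three classes $X,Y,Z$. Let $G[X,Y,Z]$ consist of the triples in $X\times Y\times Z$ whose union is an edge of $G$. If $G$ has no generalized $4$-cycle, then neither does $G[X,Y,Z]$.

\begin{lemma}\label{lem:small}
Let $n\ge k^{15}$ and $\e:=50/\sqrt k$. Let $G$ be a $k$-uniform hypergraph on an $n$-set $V$ with no generalized $4$-cycle and with maximum degree at most $k^{-10}\binom{n-1}{k-1}$. Then $|G|\le\e\binom{n-1}{k-1}$.
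\end{lemma}

\begin{proof}
Suppose not. After deleting edges, we may assume that the density $\mu$ of $G$ satisfies $\e k/n\le\mu\le k/n$. For $S\subseteq V$, put $\mu(S):=d_G(S)/\binom{n-|S|}{k-|S|}$. For $e\in G$ and a pair $P\subseteq e$, let $\lambda(e,P)$ be the proportion of the $(k-2)$-subsets of $V\setminus e$ that belong to $N_G(P)$. We first show that, for a uniformly random edge $e\in G$ and a uniformly random pair $P\subseteq e$,
\begin{equation}\label{eq:lambda}
\Pr\big(\lambda(e,P)\ge\mu/8\big)\ge 1/2.
\end{equation}

Each pair $P$ is chosen with probability $\mu(P)/\big(\mu\binom n2\big)$, so $\Pr(\mu(P)\le\mu/4)\le1/4$. Call a triple $S$ \emph{fat} if $\mu(S)\ge k^{-2}$. Splitting the edges through $P$ according to whether they meet $e\setminus P$ gives
\[
\mu(P)\le\lambda(e,P)+\frac kn\sum_{u\in e\setminus P}\mu(P\cup\{u\}).
\]
So if $\mu(P)>\mu/4$ and $\lambda(e,P)<\mu/8$, then some $u\in e\setminus P$ has $\mu(P\cup\{u\})\ge\mu n/(8k^2)\ge k^{-2}$. Thus for \eqref{eq:lambda} it suffices to show that $P$ lies in a fat triple inside $e$ with probability at most $1/4$.

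Let $\varphi$ be the density of the fat triples, and let $\varphi_u$ be the proportion of fat triples among the triples containing $u$. Then $\varphi$ is the average of the $\varphi_u$. Markov's inequality gives $\varphi\le k^2\mu$ and $\varphi_u\le k^2\mu(\{u\})\le k^{-8}$. By (F2), the proportion of $k$-subsets of $V$ containing two fat triples with at most one common vertex is at most
\[
2k^6\varphi^2+\frac{2k^5}{n}\sum_{u\in V}\varphi_u^2\le 2k^{10}\mu^2+\frac{2\mu}{k}\le\frac\mu8 .
\]
Hence $e$ is such a set with probability at most $1/8$. In any other edge the fat triples pairwise share two vertices, so all the pairs they cover meet one fixed triple. There are at most $3k\le\frac18\binom k2$ such pairs. This proves \eqref{eq:lambda}.

Let $a:=\lfloor n/4\rfloor$ and $b:=\lfloor n/(2k)\rfloor$. Choose uniformly at random pairwise disjoint sets
\[
X_1,\dots,X_a,\quad Y_1,\dots,Y_b,\quad Z_1,\dots,Z_a,
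\]
where each $Y_j$ has size $k-2$ and the other sets are singletons. Call the three classes $X,Y,Z$ and let $T:=G[X,Y,Z]$. Fix indices $i,j,l$, and put $P:=X_i\cup Z_l$ and $e:=P\cup Y_j$. By \eqref{eq:lambda}, with probability at least $\mu/2$ we have $e\in G$ and $\lambda(e,P)\ge\mu/8$. Condition on such a choice of $X_i,Y_j,Z_l$, and let $\xi$ be the number of $j'\ne j$ with $Y_{j'}\in N_G(P)$. These $Y_{j'}$ are uniformly random disjoint subsets of $V\setminus e$. So $\eta:=\E\xi=(b-1)\lambda(e,P)\ge\e/24$, and $\E\xi^2\le\eta+2\eta^2$ by (F2). It follows that
\[
\Pr(\xi>0)\ge\frac{(\E\xi)^2}{\E\xi^2}\ge\frac{\eta}{1+2\eta}\ge\frac{\e}{30}.
\]
The expected number of repeated edges of $T$ is therefore at least $a^2b\mu\e/60$. By Lemma~\ref{lem:three} it is at most $b^2+4ab\le5ab$, so $a\mu\e\le300$. But $a\mu\e\ge\e^2k/5=500$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:tworeg}}

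Let $k\ge k_0$, and let $H$ be a $k$-uniform hypergraph on an $n$-set $V$ with no generalized $4$-cycle. When $n=2k$, this says exactly that $H$ contains at most one complementary pair. The maximum size is then $\frac12\binom{2k}{k}+1=\binom{n-1}{k-1}+1$, as required. From now on we assume that
\begin{equation}\label{eq:assume}
h:=n-2k\ge1\quad\text{and}\quad |H|\ge\binom{n-1}{k-1}.
\end{equation}
Let $v$ be a vertex of maximum degree, $V':=V\setminus\{v\}$ and $N:=n-1$. As in \cite{HK}, we consider
\[
H^*:=\{e\in H: v\notin e\}\quad\text{and}\quad \tH:=\Big\{f\in\binom{V'}{k-1}: f\cup\{v\}\notin H\Big\}.
\]
Put $m:=|\tH|$. Since $|H|=\binom{n-1}{k-1}-m+|H^*|$, we have
\begin{equation}\label{eq:Hm}
|H^*|\ge m.
\end{equation}
Let $t$ be the largest size of the intersection of two distinct edges of $H^*$, with $t:=0$ if $|H^*|\le1$.

The main task is to prove that $t\le k/3$. In Subsection~\ref{sec:prep} we bound $m$ from above, and we show how intersecting edges of $H^*$ bound it from below. We prove $t\le k/3$ for $n<k^{15}$ in Subsection~\ref{sec:smalln} and for $n\ge k^{15}$ in Subsection~\ref{sec:largen}. Once this is known, a member of $\tH$ can have a large intersection with only one edge of $H^*$, and the exact bounds follow by direct counting (Subsections~\ref{sec:count} and~\ref{sec:tworeg}).

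\subsection{Preparation}\label{sec:prep}
Let
\[
B_1:=\binom nk\Big/\binom{2k}{k}=\prod_{i=1}^h\frac{2k+i}{k+i}.
\]

\begin{claim}\label{cl:stab}
If $n<k^{15}$, then $m\le 2Cn^2B_1/k$. If $n\ge k^{15}$, then $m\le\frac{50}{\sqrt k}\binom{N}{k-1}$.
\end{claim}

\begin{proof}
Let $n<k^{15}$. Each $2k$-set is the union of at most one pair of disjoint edges. So the number of disjoint pairs in $H$ is at most
\[
\binom{n}{2k}=\beta\binom{n-1}{k-1}\binom{n-k-1}{k-1},\quad\text{where }\beta:=\frac{n(n-k)}{k^2\binom{2k}{k}}\le\frac{1}{(20C)^2n}.
\]
Apply Theorem~\ref{thm:DT} to any $\binom{n-1}{k-1}$ edges of $H$. As $v$ has maximum degree, we get $m\le 2C\beta n\binom{n-1}{k-1}\le2Cn^2B_1/k$.

Now let $n\ge k^{15}$. Suppose that two vertices $u,w$ both have degree greater than $k^{-10}\binom{n-1}{k-1}$. Choose $(k-1)$-subsets $A,A'$ of $V\setminus\{u,w\}$ uniformly and independently. Each of the events $A\cup\{u\}\in H$ and $A'\cup\{w\}\in H$ has probability at least $k^{-10}-k/n$. Given $A$, the set $A'$ meets it with probability at most $k^2/n\le k^{-13}$. Hence $A\cup\{u\}$ and $A'\cup\{w\}$ are disjoint edges with probability at least $k^{-20}/2$. On the other hand, at most one of the $\binom{2k-2}{k-1}$ ordered splittings $(A,A')$ of a given $(2k-2)$-set yields two such edges. So this probability is at most $1/\binom{2k-2}{k-1}$, a contradiction.

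Thus every vertex other than $v$ has degree at most $k^{-10}\binom{n-1}{k-1}$. We can apply Lemma~\ref{lem:small} to $H^*$, viewed as a hypergraph on $V$, and the claim follows from \eqref{eq:Hm}.
\end{proof}

The next two claims are adapted from \cite[Claims~3.1--3.3]{HK}.

\begin{claim}\label{cl:pair}
Let $e,e'\in H^*$ be distinct with $|e\cap e'|=j\ge1$. For every $(j-1)$-set $A\subseteq V'\setminus(e\cup e')$, at least one of $A\cup(e\setminus e')$ and $A\cup(e'\setminus e)$ lies in $\tH$. This yields at least $\binom{h+j-1}{j-1}$ distinct members of $\tH$.
\end{claim}

\begin{proof}
If neither set lies in $\tH$, then the pairs $\{e,\{v\}\cup A\cup(e'\setminus e)\}$ and $\{e',\{v\}\cup A\cup(e\setminus e')\}$ form a generalized $4$-cycle. Different choices of $A$ give different sets, and $|V'\setminus(e\cup e')|=h+j-1$.
\end{proof}

In particular, if $t\ge1$ then
\begin{equation}\label{eq:mlow}
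m\ge\binom{h+t-1}{t-1}.
\end{equation}

\begin{claim}\label{cl:linear}
If $G\subseteq H^*$ is linear and covers $w$ vertices, then at least $k|G|-w$ members of $\tH$ are subsets of edges of $G$.
\end{claim}

\begin{proof}
Let $u$ be a covered vertex. By Claim~\ref{cl:pair} with $j=1$, all but at most one of the edges $e\in G$ through $u$ satisfy $e\setminus\{u\}\in\tH$. By linearity, the set $e\setminus\{u\}$ determines $e$ and $u$. Summing over $u$ proves the claim.
\end{proof}

We decompose $H^*$ greedily. As long as the remaining hypergraph is not linear, remove a pair of edges whose intersection is as large as possible. For $2\le j\le t$, let $G_j$ be the set of edges removed in pairs with intersection size $j$. Let $G_1$ be the linear hypergraph left at the end. Any two edges of $G_j$ share at most $j$ vertices, and $G_t\ne\emptyset$ if $t\ge2$.

\subsection{Intersections in $H^*$ for small $n$}\label{sec:smalln}

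\begin{claim}\label{cl:smalln}
If $n<k^{15}$, then $t\le k/3$.
\end{claim}

\begin{proof}
Suppose that $t>k/3$, and let $s:=k-t\ge1$.

Assume first that $h<100$. Then $n\le3k$ and $B_1\le2^{100}$, so Claim~\ref{cl:stab} gives $m\le C'k$ for an absolute constant $C'$. If $h\ge2$, then \eqref{eq:mlow} gives $m\ge\binom{t+1}{2}>k^2/18$, a contradiction. If $h=1$, then $|H^*|\ge m\ge t$ by \eqref{eq:Hm} and \eqref{eq:mlow}. Take $t$ edges of $H^*$. Their complements in $V'$ are distinct $k$-sets, and together these contain at least $tk-\binom t2\ge k^2/6$ sets $f$ of size $k-1$. If such an $f$ is not in $\tH$, then $f\cup\{v\}$ is an edge disjoint from an edge of $H^*$. Since $H$ has at most $\binom n{2k}=n$ disjoint pairs, we get $m\ge k^2/6-n$, again a contradiction.

Now assume that $h\ge100$, and let
\[
Q:=\binom{h+t}{t}\quad\text{and}\quad B_2:=\binom nt\Big/\binom kt=\prod_{j=1}^t\frac{h+k+s+j}{s+j}.
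\]
We have $Q\le nm$ by \eqref{eq:mlow}, and $m\le n^2B_1$ by Claim~\ref{cl:stab}. Every $(t+1)$-set lies in at most one edge of $H^*$, so also $m\le|H^*|\le\binom{n}{t+1}/\binom{k}{t+1}\le nB_2$. Hence
\begin{equation}\label{eq:Q}
Q/B_1<k^{45}\quad\text{and}\quad Q/B_2<k^{45}.
\end{equation}
We show that one of these inequalities must fail.

\smallskip\noindent\emph{Case 1: $hs\le kt$.} Write
\[
\frac Q{B_1}=\prod_{i=1}^h\frac{(t+i)(k+i)}{i(2k+i)}.
\]
In the $i$th factor the numerator exceeds the denominator by $kt-is\ge0$, so every factor is at least $1$. The $i$th factor is also at least $t/(2i)\ge k/(6i)$. The first $100$ factors give $Q/B_1\ge(k/600)^{100}>k^{45}$.

\smallskip\noindent\emph{Case 2: $hs>kt$ and $s\ge\sqrt k$.} Here $h>t>k/3$. Write
\[
\frac Q{B_2}=\prod_{j=1}^t\frac{(h+j)(s+j)}{j(h+k+s+j)}.
\]
In the $j$th factor the numerator exceeds the denominator by $hs-kj>0$. Since $h+k+s+j\le h+2k\le7h$, this factor is also at least $s/(7j)$. The first $100$ factors give $Q/B_2\ge(\sqrt k/700)^{100}>k^{45}$.

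\smallskip\noindent\emph{Case 3: $hs>kt$ and $s<\sqrt k$.} Again $h>k/3$. Since $\binom{h+k}{h}\le n^s\binom{h+t}{h}$, we have
\[
\frac Q{B_1}\ge n^{-s}\prod_{i=1}^h\frac{(k+i)^2}{i(2k+i)}.
\]
Every factor in the product is at least $1$, and those with $i\le k/3$ are at least $2$. Thus $Q/B_1\ge k^{-15\sqrt k}\,2^{\lfloor k/3\rfloor}>k^{45}$.

\smallskip Each case contradicts \eqref{eq:Q}.
\end{proof}

\subsection{Intersections in $H^*$ for large $n$}\label{sec:largen}
We first exclude the two largest values of $t$. This step uses the absence of generalized $4$-cycles inside $H^*$ itself.

\begin{claim}\label{cl:top}
If $n\ge k^{15}$, then $t\le k-3$.
\end{claim}

\begin{proof}
Suppose that $t\ge k-2$. By \eqref{eq:mlow} and (F1),
\begin{equation}\label{eq:mbig}
m\ge\binom{N-k-2}{k-3}\ge\frac12\binom N{k-3}\ge10\binom N{k-4}.
\end{equation}
Let $\rho:=m/\binom N{k-1}$, so that $\rho\le50/\sqrt k$ by Claim~\ref{cl:stab}. Call a set $P\subseteq V'$ with $1\le|P|\le4$ \emph{heavy} if at least a third of the $(k-1)$-subsets of $V'$ containing $P$ lie in $\tH$. Call a $4$-subset of $V'$ \emph{bad} if it has a heavy subset, and \emph{good} otherwise. By Markov's inequality, the heavy sets of any given size have density at most $3\rho$. So the density $\gamma$ of the bad $4$-sets is at most $45\rho$.

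Let $e,e'\in H^*$ with $i:=|e\setminus e'|\in\{1,2,3,4\}$. By Claim~\ref{cl:pair} and (F1), at least $\binom{N-k-i}{k-1-i}\ge\frac23\binom{N-i}{k-1-i}$ members of $\tH$ contain $e\setminus e'$ or $e'\setminus e$. So one of these two sets is heavy. It follows that for each $(k-4)$-set $I$, the family $N_{H^*}(I)$ contains at most one good $4$-set. By \eqref{eq:mbig}, at most $m/10$ edges of $H^*$ contain a good $4$-set. Let $G$ consist of the other edges of $H^*$.

Let $a:=\lfloor N/16\rfloor$ and $b:=\lfloor N/(2k)\rfloor$. Choose uniformly at random pairwise disjoint subsets
\[
X_1,\dots,X_a,\quad Y_1,\dots,Y_a,\quad Z_1,\dots,Z_b
\]
of $V'$, where each $Z_l$ has size $k-8$ and the other sets have size $4$. Let $X$ be the class of bad sets $X_i$, let $Y$ be the class of bad sets $Y_j$, and let $Z:=\{Z_1,\dots,Z_b\}$. If $X_i\cup Y_j\cup Z_l\in G$, then both $X_i$ and $Y_j$ are bad. Therefore
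\[
\E\,|G[X,Y,Z]|=a^2b\,|G|\Big/\binom Nk.
\]
We have $\E|X|=\E|Y|=\gamma a$, and (F2) gives $\E(|X||Y|)\le2\gamma^2a^2$ and $\E(|Y|^2)\le\gamma a+2\gamma^2a^2$. So Lemma~\ref{lem:three} yields $\E\,|G[X,Y,Z]|\le4\gamma ab+6\gamma^2a^2$. Since $a\ge N/20$, $b\ge N/(3k)$ and $\binom Nk\le\frac Nk\binom N{k-1}$, we obtain
\[
|G|\le\Big(\frac{80}{k}+18\gamma\Big)\gamma\binom N{k-1}\le45\Big(\frac{80}k+810\rho\Big)m\le\frac m{10}.
\]
Thus $|H^*|\le m/5<m$, contrary to \eqref{eq:Hm}.
\end{proof}

\begin{claim}\label{cl:largen}
If $n\ge k^{15}$, then $t\le1$.
\end{claim}

\begin{proof}
Otherwise $2\le t\le k-3$ by Claim~\ref{cl:top}, and $m\ge h+1\ge N/2$ by \eqref{eq:mlow}. For $2\le j\le t$, let $p_j$ be the number of pairs $(e,f)\in G_j\times\tH$ with $|e\cap f|=k-j$. Applying Claim~\ref{cl:pair} to the $|G_j|/2$ pairs that form $G_j$, and using (F1), we get
\[
p_j\ge\frac{|G_j|}2\binom{N-2k+j}{j-1}\ge\frac{|G_j|}{4}\binom{N}{j-1}\ge\frac{N|G_j|}{8k}\binom N{j-2}.
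\]
For an upper bound, fix $f$. Since $k-j\ge3$, an edge $e$ counted with $f$ has a $(j+1)$-subset with three vertices in $f$ and $j-2$ vertices outside $f$. This subset lies in no other edge of $G_j$. Hence $p_j\le m\binom{k-1}3\binom N{j-2}$, and so $|G_j|\le2k^4m/N$.

Claim~\ref{cl:linear} gives $|G_1|\le(m+N)/k\le3m/k$. Altogether $|H^*|\le(2k^5/N+3/k)m<m$, contrary to \eqref{eq:Hm}.
\end{proof}

\subsection{Size of $H^*$}\label{sec:count}
By Claims~\ref{cl:smalln} and~\ref{cl:largen}, assumption \eqref{eq:assume} always implies $t\le k/3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q:=\lfloor N/k\rfloor$ and suppose that $|H|\ge\binom{n-1}{k-1}+q$, that is, $|H^*|\ge m+q$. Say that $f\in\tH$ is \emph{close} to $e\in H^*$ if $|f\cap e|\ge2k/3$. No $f$ is close to two edges, since these would share at least $4k/3-(k-1)>t$ vertices.

Apply Claim~\ref{cl:pair} to each pair removed in the greedy decomposition, and apply Claim~\ref{cl:linear} to $G_1$. A set obtained from a pair is close to an edge of that pair, and a set obtained from $G_1$ is close to an edge of $G_1$. So no set is obtained twice, and
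\begin{equation}\label{eq:final}
m\ge\sum_{j=2}^t\frac{|G_j|}2\binom{h+j-1}{j-1}+\max\{0,k|G_1|-N\}\ge\sum_{j=2}^t|G_j|+(|G_1|-q)=|H^*|-q\ge m.
\end{equation}
The second inequality uses $\binom{h+j-1}{j-1}\ge2$, together with $k(q+i)-N\ge ki-(k-1)\ge i$ for $i\ge1$. Thus equality holds throughout \eqref{eq:final}, and $|H|=\binom{n-1}{k-1}+q$. This proves the upper bound.

Next we determine $H$. If $t\ge2$, then equality in \eqref{eq:final} forces $\binom{h+t-1}{t-1}=2$, so $h=1$ and $t=2$. Then $|H^*|=m+q\ge4$, and any three edges of $H^*$ cover at least $3k-6>2k=N$ vertices, which is impossible. Hence $H^*$ is linear. If it covers $w$ vertices, then Claim~\ref{cl:linear} gives $m\ge k(m+q)-w$, and so
\[
(k-1)m\le w-kq\le N-kq\le k-1.
\]
If $m=0$, then $H^*$ is a matching of size $q$ by Claim~\ref{cl:pair}, and $H$ is construction (a). If $m=1$, then $w=N=kq+k-1$. So $k$ divides $n$, the $q+1$ edges of $H^*$ cover $V'$, one vertex $u$ lies in two of them, and every other vertex of $V'$ lies in one. By Claim~\ref{cl:pair}, the only member of $\tH$ is $R=e\setminus\{u\}$ for one of the two edges $e$ through $u$. This is construction (b).

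Finally, we check that (a) and (b) have no generalized $4$-cycle. Such a cycle has four intersecting pairs of edges, whereas in these constructions the edges avoiding $v$ form at most one. So a cycle would have two edges through $v$ and two intersecting edges $e,e'$ avoiding $v$. This is possible only in (b), with $e\cap e'=\{u\}$. The edges through $v$ must then be $\{v\}\cup(e\setminus e')$ and $\{v\}\cup(e'\setminus e)$. One of these is $R\cup\{v\}$, which was removed.
\end{proof}

\subsection{Two-regular subgraphs}\label{sec:tworeg}

\begin{proof}[Proof of Theorem~\ref{thm:tworeg}]
Let $n_0:=\max\{n_k:3\le k<k_0\}$. By Theorem~\ref{thm:HK} we may assume that $k\ge k_0$.

A $2$-regular subgraph of construction (a) has exactly two edges through $v$. These must cover all its other edges, so it has exactly three edges. This is impossible for odd $k$, as the degree sum $3k$ would be odd. In construction (b), let $e,e'$ be the two intersecting edges avoiding $v$, and split $e\triangle e'$ into $(k-1)$-sets $S,S'$, both different from $R$. Then $e$, $e'$, $S\cup\{v\}$ and $S'\cup\{v\}$ form a $2$-regular subgraph. So for odd $k$ the result follows from Theorem~\ref{thm:main}.

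Let $k$ be even. A full $k$-star clearly has no $2$-regular subgraph. Suppose that $H$ has none and satisfies \eqref{eq:assume}, so that $t\le k/3$. Take $e\in H^*$, a partition $\{S,S'\}$ of $e$ into halves, and a $(k/2-1)$-set $A\subseteq V'\setminus e$. The three sets $e$, $\{v\}\cup A\cup S$ and $\{v\}\cup A\cup S'$ form a $2$-regular hypergraph, so $A\cup S$ or $A\cup S'$ lies in $\tH$. Count the pairs $(e,f)\in H^*\times\tH$ with $|e\cap f|=k/2$. Since $t<k/2$, the set $e\cap f$ determines $e$, and therefore
\[
|H^*|\cdot\frac12\binom k{k/2}\binom{N-k}{k/2-1}\le m\binom{k-1}{k/2}=\frac m2\binom k{k/2}.
\]
Thus $2|H^*|\le m\le|H^*|$. Hence $m=|H^*|=0$, and $H$ is a full $k$-star.

It remains to consider even $k$ with $n=2k$. Suppose that $H$ has no $2$-regular subgraph and $|H|>\binom{n-1}{k-1}$. Then $H$ contains exactly one complementary pair $\{e,e'\}$ and one set from every other complementary pair. Split $e=S_1\cup S_2$ and $e'=S_3\cup S_4$ into halves. Then $H$ contains one of $S_1\cup S_3$ and $S_2\cup S_4$, and also one of $S_1\cup S_4$ and $S_2\cup S_3$. In each of the four cases, these two edges form a $2$-regular subgraph together with $e$ or $e'$, a contradiction.
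\end{proof}

\section{Concluding Remarks}

We have not tried to optimize $k_0$, and the value given by our proof is very large. We expect that $f_k(n)=\binom{n-1}{k-1}+\lfloor\frac{n-1}k\rfloor$ for all $k\ge4$ and $n\ge2k$. Theorems~\ref{thm:HMY} and~\ref{thm:main} leave finitely many pairs $(n,k)$ undecided, and our method does not reach them.

For odd $k$, the uniqueness statement in Theorem~\ref{thm:tworeg} does not extend to $n=2k$. Fix three vertices, take all $k$-sets containing at least two of them, and add one $k$-set containing exactly one. This gives $\binom{2k-1}{k-1}+1$ edges and no full star. A $2$-regular subgraph would have four edges, so its degrees at the three fixed vertices would sum to at least $7$, which is impossible.

Han and Kim \cite[Conjecture~4.1]{HK} conjectured that, for $k\ge3$ and large $n$, construction (a) is the unique extremal hypergraph when only the $2$-regular subgraphs on $2k$ vertices are forbidden. We saw in Subsection~\ref{sec:tworeg} that (b) has such a subgraph and (a) does not. So the conjecture holds for $k\ge4$ by Theorem~\ref{thm:HMY}, and Theorem~\ref{thm:main} shows that for $k\ge k_0$ it holds for every $n>2k$.

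For $k=3$ the conjecture is false. By a theorem of Delcourt and Postle~\cite{DP}, for every large $n\equiv1,5\pmod{20}$ there is a Steiner system $S(2,5,n)$ in which any four blocks span at least $15$ points. Following F\"uredi~\cite{F}, take all triples that lie in a block. There are $\binom n2>\binom{n-1}2+\lfloor\frac{n-1}3\rfloor$ of them. Suppose that four of them form a $2$-regular subgraph on six vertices. If two of the four share a pair, then the triples are $abx,aby,cdx,cdy$. The blocks through $ab$ and $cd$ both contain $x$ and $y$, so they coincide and have six points, which is impossible. Otherwise any two of the triples share exactly one vertex. A block containing two of them would meet each of the others in at least two points, and hence would contain all six vertices. So the triples lie in four different blocks. These span at most $6+4\cdot2=14$ points, a contradiction.

\end{document}
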